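\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[bbgreekl]{mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Prism}{{\mathbbl{\Delta}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bC}{\mathbf C}
\newcommand{\mO}{\mathcal O}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mK}{\mathcal K}
\newcommand{\mT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cl}{\overline}
\newcommand{\sq}{\widetilde}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\ett}{\textup{\'et}}
\newcommand{\ket}{\textup{k\'et}}
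\newcommand{\pket}{p\textup{-k\'et}}
\newcommand{\dR}{\widehat{\mathrm{dR}}}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{maindef}[mainthm]{Definition}
\newtheorem{mainrmk}[mainthm]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Logarithmic prismatic cohomology beyond Cartier type}
\author{Claude}
\date{Autonomous unpublished manuscript}

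\begin{document}

\begin{abstract}
We prove the Hodge--Tate, crystalline, de Rham and \'etale comparisons for the logarithmic prismatic cohomology of log smooth morphisms that need not be of Cartier type, or even integral. For this the Frobenius pullback is replaced by an exact Frobenius twist. For integral morphisms we show that the usual pullback gives the right answer only in the case of Cartier type, and we determine when Frobenius is an isogeny.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The logarithmic prismatic cohomology of Koshikawa \cite{Kos} extends the theory of Bhatt and Scholze \cite{BS} to log formal schemes. Its comparison theorems are collected in the main theorem of Koshikawa--Yao \cite[Theorem 2]{KY}. That theorem treats integral log smooth morphisms, and four of its six parts need the morphism to be of Cartier type. The first condition rules out log blow-ups. The second rules out every fs model over a discrete valuation ring whose special fiber has a multiple component. In this article we prove versions of all six parts with no Cartier type hypothesis, and with integrality replaced by a condition which, over a noetherian prism, is necessary.

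We begin with the setup. Fix a bounded pre-log prism $(A,I,M)$ with $M$ integral. Put $\cl A=A/I$, $S=(\spf A,M)^a$ and $\cl S=(\spf\cl A,M)^a$, and let $\phi_S$ be the Frobenius lift of $S$. By a \emph{Kato monoid} we mean an integral monoid $P\supset M$, finitely generated over $M$, such that $G_P=P^{\gp}/M^{\gp}$ has no $p$-torsion. We write
\[
A_P=A\otimes_{\Z[M]}\Z[P],\qquad S_P=(\spf \widehat{A_P},P)^a .
\]
A log $p$-adic formal scheme $X$ over $\cl S$ is \emph{log smooth} if it has an \'etale cover by affines $U$ with strict \'etale maps $U\to S_Q\times_S\cl S$, for Kato monoids $Q$. This is the chart form of Kato's definition \cite[Theorem 3.5]{Kato}. We call $X$ \emph{integral} if the maps $M\to Q$ can be taken to be integral; this is what ``smooth'' means in \cite{Kos,KY}.

Each $U$ as above lifts uniquely to an \'etale map $\spf B\to S_Q$. We call $X$ \emph{$I$-regular} if the cover can be chosen so that each $B$ is $I$-torsion free and $B/IB$ has bounded $p^\infty$-torsion. Every integral $X$ is $I$-regular. Over a log point, or over a noetherian prism with $(\cl A,M)$ log regular, every log smooth $X$ is $I$-regular (Proposition \ref{prop:regular}).

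\begin{maindef}[The exact Frobenius twist]\label{def:twist}
Let $Z$ be a log formal scheme over $S$, and let $Z^{(1)}=Z\times_{S,\phi_S}S$. Its points in a log scheme $T$ over $S$ are the maps $t\colon T\to Z$ lying over $\phi_S$. Let $Z^{\ex}\subset Z^{(1)}$ be the subfunctor of those $t$ such that, at every geometric point of $T$,
\[
py+m\in\cl M_Z\ \Longrightarrow\ t^*y+m\in\cl M_T\qquad (y\in\cl M_Z^{\gp},\ m\in M^{\gp}).
\]
For a log prism $C$ in the log prismatic site $(X/A)_\Prism$ of a log smooth $X$, the functor $(\spf C)^{\ex}$ is an affine log formal scheme $\spf C^{\ex}$. We set
\[
R\Gamma^{\ex}_\Prism(X/A)=R\Gamma\big((X/A)_\Prism,\ C\mapsto C^{\ex}\big).
\]
The linearized Frobenius of $R\Gamma_\Prism(X/A)$ factors as
\[
\phi\colon\ \phi_A^*R\Gamma_\Prism(X/A)\xrightarrow{\ c\ }R\Gamma^{\ex}_\Prism(X/A)\xrightarrow{\ F\ }R\Gamma_\Prism(X/A).
\]
\end{maindef}

Modulo $(p,I)$, the twist $X^{\ex}$ is the target of Kato's exact relative Frobenius. If $X$ is integral and $(A,\phi(I)A)$ is again a bounded prism, then $R\Gamma_\Prism^{\ex}(X/A)$ is the log prismatic cohomology of $X^{\ex}$ over that prism (Proposition \ref{prop:geometric}). Our main result is the following.

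\begin{mainthm}\label{main}
Let $X$ be qcqs, log smooth and $I$-regular over $(A/I,M)$.
\begin{enumerate}
\item Hodge--Tate comparison: There is a canonical isomorphism of sheaves of differential graded algebras
\[
\Omega^\bullet_{X/\cl S}\cong H^\bullet(\cl\Prism_{X/A})\{\bullet\},
\]
where the right side carries the Bockstein differential.
\item Base change: Both $R\Gamma_\Prism(X/A)$ and $R\Gamma^{\ex}_\Prism(X/A)$ commute with change of the base pre-log prism if $X$ is integral, and more generally under the Tor-independence hypothesis of Corollary \ref{cor:basechange}.
\item Crystalline comparison: If $I=(p)$, there is a canonical $\phi$-equivariant isomorphism of $E_\infty$-$A$-algebras
\[
R\Gamma_{\mathrm{logcrys}}(X/(A,M))\cong R\Gamma^{\ex}_\Prism(X/A).
\]
\item de Rham comparison: There is a canonical isomorphism of $E_\infty$-$\cl A$-algebras
\[
R\Gamma_{\mathrm{logdR}}(X/(\cl A,M))\cong R\Gamma^{\ex}_\Prism(X/A)\otimes^L_A\cl A.
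\]
\item \'Etale comparison: Let $S_{\perf}$ be the perfection of $S$ and $X_\infty=X\times_SS_{\perf}$. There is a canonical isomorphism of $E_\infty$-$\Z/p^n$-algebras
\[
R\Gamma_{\pket}(X_{\infty,\eta},\Z/p^n)\cong\big(R\Gamma_\Prism(X/A)[1/I]/p^n\big)^{\phi=1}.
\]
The left side is Kummer \'etale cohomology formed with $p$-power roots only \textup{(}Definition \ref{def:ket}\textup{)}. It equals $R\Gamma_{\ket}(X_{\infty,\eta},\Z/p^n)$ if the log structure of $X$ is saturated.
\item The map $F$ is an isomorphism after inverting $I$. If $I=(d)$, then on $H^i$ there is a map $V_i$ with $FV_i=d^i$ and $V_iF=d^i$. If $X$ is affine, $F$ factors canonically as
\[
R\Gamma^{\ex}_\Prism(X/A)\xrightarrow{\ \sim\ }L\eta_IR\Gamma_\Prism(X/A)\longrightarrow R\Gamma_\Prism(X/A).
\]
\end{enumerate}
\end{mainthm}

When $X$ is of Cartier type, $c$ is an isomorphism and we get back the assertions of \cite[Theorem 2]{KY}. Part (5) needs neither a perfect base nor an fs model, and saturation is asked of the log structure, not of the morphism.

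The formulations have to change. Each of parts (3)--(6) of \cite[Theorem 2]{KY} becomes false if the Cartier type hypothesis is simply deleted, already for $X$ finite over $\cl S$ (Examples \ref{ex:toy} and \ref{ex:etale}). The next theorem locates the boundary. Write $X^{[n]}$ for the $n$-th iterated exact twist of $X$. We say that \emph{Frobenius is an isogeny on $X$} if $\phi\colon\phi_A^*R\Gamma_\Prism(U/A)\to R\Gamma_\Prism(U/A)$ is an isomorphism after inverting $I$ for every qcqs $U\in X_{\ett}$.

\begin{mainthm}\label{sharp}
Let $X$ be log smooth over $(A/I,M)$.
\begin{enumerate}
\item Suppose that $A$ is noetherian. Then $X$ is $I$-regular if and only if $\mO_X\to H^0(\cl\Prism_{X/A})$ is injective. This fails for some $X$.
\item Suppose that $X$ is integral. Then $c$ is an isomorphism for all affine $U\in X_{\ett}$ if and only if the mod $p$ fiber of $X$ is of Cartier type.
\item Suppose that $X$ is integral. Then Frobenius is an isogeny on $X$ if and only if, locally on $X$,
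\begin{enumerate}
\item[(i)] the mod $p$ fiber of $X^{[n]}$ is of Cartier type for some $n$, and
\item[(ii)] the cokernel of $\mO_{X^{(1)}}\to\mO_{X^{\ex}}$ is killed by a power of $p$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

Let us describe the proof of Theorem \ref{main}. Locally, log prismatic cohomology is the totalization of non-log prismatic envelopes $D^\bullet=\Prism_{R/B^\bullet}$, where $B^\bullet$ consists of the exactified self-products of a lift. Koshikawa and Yao observed that the Nygaard filtration lives on the twist of such an envelope along the Frobenius of $B^\bullet$, rather than that of $A$ \cite[\S5]{KY}. They identify the two twists for free pre-log rings and then derive, which leads to derived log de Rham cohomology and hence to the Cartier type condition. We do not derive. The twist over $B^\bullet$ is graded by $(G_P/p)^{\bullet+1}$, its part of degree zero is $(D^\bullet)^{\ex}$, and the rest is contractible. The non-log theory and the divided power Poincar\'e lemma then give (1), (4) and (6) at once. No flatness over $A$ is used.

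As an application we treat models with non-reduced special fiber. Let $K$ be a complete discretely valued extension of $\Q_p$ with perfect residue field $k$, ramification index $e_K$ and uniformizer $\pi$, and let $\bC$ be a completed algebraic closure. Let $(\fS,(E),\N)$ be the Breuil--Kisin pre-log prism, where $\fS=W(k)[\![u]\!]$ and $1\mapsto u$.

\begin{mainthm}\label{BK}
Let $X$ be a proper fs log formal scheme, log smooth over $(\mO_K,\pi^\N)$.
\begin{enumerate}
\item The complex $R\Gamma_\Prism(X/\fS)$ is perfect, its linearized Frobenius is an isomorphism after inverting $uE$, and
\[
R\Gamma_\Prism(X/\fS)\otimes^L_\fS W(\bC^\flat)\cong R\Gamma_{\ket}(X_\bC,\Z_p)\otimes^L_{\Z_p}W(\bC^\flat).
\]
\item Frobenius is an isogeny on $X$ if and only if the multiplicity of every component of $X_k$ is a power of $p$. In this case each $H^i_\Prism(X/\fS)$ is a Breuil--Kisin module.
\item For all $i$ and $n$, the length of $H^i_{\ket}(X_\bC,\Z/p^n)$ is bounded above by both
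\[
\length_{W(k)}H^i_{\mathrm{logcrys}}(X_k/W_n(k))\quad\text{and}\quad \frac1{e_K}\length_{\mO_K}H^i_{\mathrm{logdR}}(X_{\mO_K/p^n}).
\]
\end{enumerate}
\end{mainthm}

For reduced special fibers, the inequalities in (3) are due to \cite{BMS1,CK,KY}.

\begin{mainrmk}[Related work]
The other logarithmic de Rham and crystalline comparisons of this kind that we know, in \cite{BLMP,DY,DDY}, concern saturated morphisms or morphisms of Cartier type, as does the integral Hyodo--Kato isomorphism of \cite{BiSa}. The paper \cite{DDY} allows coefficients, which we do not consider.

The exact Frobenius, and the fact that the Cartier isomorphism holds for it in general, are due to Kato \cite[\S4]{Kato}. Fersi \cite{Fer1,Fer2} uses it to construct logarithmic Cartier transforms, which are close in spirit to Theorem \ref{main}(3). The exact twist can be viewed as the Frobenius twist relative to Olsson's stack of log structures. This point of view goes back to \cite{Ols} for crystalline cohomology; for prismatic cohomology the use of that stack is proposed in \cite[\S1]{KY} and taken up in \cite{Pen}. We do not use stacks in the proofs.

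Finally, $p$-power roots also play a special role for local systems. As reported in \cite[\S1]{Pen}, a corrigendum to \cite{KY} formulates the theorem on Laurent $F$-crystals for $p$-Kummer local systems. That theorem is not used here.
\end{mainrmk}

\subsection*{Conventions}
We follow \cite{Kos,KY} for log prisms and for the site $(X/A)_\Prism$, and omit $M$ from the notation. Its objects are the integral log prisms $C$ over $(A,I,M)$ with a strict map $\spf\cl C\to X$, where $\cl C=C/IC$. We abbreviate $R\Gamma_\Prism(U/A)$ and $R\Gamma^{\ex}_\Prism(U/A)$ to $\Prism(U)$ and $\Prism^{\ex}(U)$, and $\Omega^i_{X/\cl S}$ to $\Omega^i$. The symbol $\{i\}$ denotes the twist by $I^i/I^{i+1}$.

Monoids are written additively, $x^y$ is the monomial attached to $y$, $\alpha\colon M\to A$ is the structure map, and $\cl M_Z=M_Z/\mO_Z^\times$. All log structures are integral, and fiber products are taken among integral log formal schemes. Formal schemes are classical and $(p,I)$-adic. For complexes, $\ho^L$ and $\phi_A^*$ are derived $(p,I)$-completed, and reduction modulo an element is derived. An element \emph{kills} a complex if it acts as zero in the derived category. If it kills the cohomology of a bounded complex, then one of its powers kills the complex.

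We use freely that a complete, completely flat complex over a bounded prism is discrete, classically complete and $I$-torsion free, with bounded $p^\infty$-torsion modulo $I$ \cite[Lemma 3.7]{BS}.

\section{Charts and exact Frobenius twists}

In this section we discuss $I$-regularity and compute the exact twist on charts.

\subsection{Lifting charts}

\begin{lemma}\label{lem:lift}
Let $P$ be a Kato monoid.
\begin{enumerate}
\item The map $\delta_{\log}\colon M\to A$ extends to $P$. An extension determines a $\delta_{\log}$-structure on $A_P$ and on every formal scheme \'etale over $S_P$.
\item If $C$ is a log prism over $(A,I,M)$, every $S$-map $\spf\cl C\to S_P$ extends to $\spf C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\mathrm{Ext}^1(G_P,-)$ vanishes on groups that are $\ell$-divisible for all primes $\ell\ne p$. This applies to the group of units $(1,a)$ of $W_2(A)$, so the homomorphism $m\mapsto(1,\delta_{\log}m)$ extends to $P^{\gp}$. Then $x^y\mapsto(x^y,0)(1,\delta_{\log}y)$ defines a ring section $A_P\to W_2(A_P)$, that is, a $\delta$-structure. It passes to completions and \'etale extensions \cite[Lemmas 2.17, 2.18]{BS}.

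For (2) we must lift a map $P\to M_{\cl C}$ to $M_C$, under $M$. As $M_C\to M_{\cl C}$ is exact, it suffices to lift $P^{\gp}$. The obstruction is an extension of the constant sheaf $G_P$ by $1+I\mO$. It splits, since $H^1(\spf C,1+I\mO)=0$ and $1+IC$ is $\ell$-divisible for $\ell\neq p$.
\end{proof}

We put $\epsilon(y)=1+p\delta_{\log}(y)\in A^\times$, so that $\phi(x^y)=\epsilon(y)x^{py}$.

\begin{lemma}\label{lem:hollow}
Suppose that each $\alpha(m)$ is a unit or zero. For $M$-stable subsets $J_1\subset J_2$ of $P^{\gp}$, the $A$-module $A\otimes_{\Z[M]}(\Z[J_2]/\Z[J_1])$ is free.
\end{lemma}

\begin{proof}
After localizing $M$, we may assume that $\alpha$ vanishes on $M^+=M\setminus M^\times$. Then $A$ is an algebra over $\Z[M]/(M^+)=\Z[M^\times]$. The reduction of $\Z[J_2]/\Z[J_1]$ to this ring has the basis $J_2\setminus(J_1\cup(M^++J_2))$ over $\Z$, on which $M^\times$ acts freely.
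\end{proof}

\begin{proposition}\label{prop:regular}
A log smooth $X$ is $I$-regular in each of the following cases.
\begin{enumerate}
\item $X$ is integral.
\item Each $\alpha(m)$ is a unit or zero.
\item $A$ is noetherian and $\mathrm{Tor}_1^{\Z[M]}(\cl A,\Z[J])=0$ for every ideal $J\subset M$. The vanishing holds if $(\cl A,M)$ is log regular \cite[\S6]{KatoT}.
\item $A$ is noetherian and $\mO_X\to H^0(\cl\Prism_{X/A})$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U=\spf R$ have chart $Q$ and lift $\spf B$. In cases (1) and (2), $A_Q$ is flat over $A$, by \cite[Proposition 4.1]{Kato} and Lemma \ref{lem:hollow}. In case (3), each fiber of $Q\to G_Q$ is a filtered union of translates of ideals of $M$. Hence $\mathrm{Tor}_1^{\Z[M]}(\cl A,\Z[Q])=0$, and $A_Q$ is $I$-torsion free. So is the noetherian flat $A_Q$-algebra $B$.

In case (4), let $C\in(U/A)_\Prism$. By Lemma \ref{lem:lift}(2) and \'etaleness, $R\to\cl C$ lifts to an $A$-algebra map $B\to C$, which vanishes on $B[I^\infty]$. So $B[I^\infty]$ has zero image in $\lim_C\cl C=H^0(\cl\Prism(U))$, and therefore lies in $IB$. It follows that $B[I^\infty]=I\cdot B[I^\infty]$, and this module is zero by Nakayama's lemma.
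\end{proof}

\begin{example}\label{ex:irregular}
Let $A=\Z_p[v]/(v^2)$ with $\delta(v)=0$ and $I=(p)$. Let $M=\N e_1\oplus\N e_2$, with $\alpha(e_i)=pv$ and $\delta_{\log}=0$, and let $Q=\N e_1+\N(e_2-e_1)$. Then $A_Q=A[t]/(pv(t-1))$. The element $v(t-1)$ is $p$-torsion and is nonzero modulo $p$. By the proof above, $\mO_X\to H^0(\cl\Prism_{X/A})$ is not injective for $X=\spec A_Q/p$.
\end{example}

Together with Theorem \ref{main}(1), this proves Theorem \ref{sharp}(1).

\subsection{The twist of a chart}
For a Kato monoid $P$ put
\[
P^{[n]}=P\cap(M^{\gp}+p^nP^{\gp}),\qquad P'=P^{[1]},\qquad P^{(1)}=M+pP .
\]
Then $(P^{[n]})'=P^{[n+1]}$. If $y_1,\dots,y_s$ generate $P$ over $M$, then $P'$ is the union of those sets $P^{(1)}+\sum a_iy_i$, with $0\le a_i<p$, that it meets. So $P'$ is a Kato monoid, and $\Z[P']$ is finite over $\Z[P^{(1)}]$. As $P'$ is a union of fibers of $P\to G_P$, the map $M\to P'$ is integral if $M\to P$ is.

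\begin{lemma}\label{lem:twist}
Fix an extension of $\delta_{\log}$ to $P$. Then $S_P^{\ex}=S_{P'}$, and the projection to $S_P$ is given by $\phi\colon A_P\to A_{P'}\subset A_P$.
\end{lemma}

\begin{proof}
A point of $S_P^{(1)}(T)$ is a homomorphism $\tau\colon P\to\Gamma(T,M_T)$ with $\tau(m)=pm+\epsilon(m)$ for $m\in M$. Define $\sigma$ on $M^{\gp}+pP^{\gp}$ by
\[
\sigma(m+py)=m+\tau(y)-\epsilon(y).
\]
This is well defined: if $m+py=0$, then $y\in M^{\gp}$, because $G_P$ has no $p$-torsion.

If $\tau$ lies in $S_P^{\ex}(T)$, then $\sigma(P')\subset M_T$. Conversely assume $\sigma(P')\subset M_T$, and suppose that $m+py$ lies in $\cl M_{S_P}$ at the image of a point of $T$. Then $m+p(y+f)\in P'$ for some $f\in P$ that is invertible at this point, so $m+\tau(y)\in M_T$ there. Finally, every $\sigma\colon P'\to\Gamma(T,M_T)$ under $M$ comes from the unique $\tau$ given by $\tau(y)=\sigma(py)+\epsilon(y)$.
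\end{proof}

The twist is functorial, and $Z_1^{\ex}=Z_1\times_ZZ^{\ex}$ when $Z_1\to Z$ is strict. Hence $Z^{\ex}\to Z$ is representable and affine whenever $Z$ has, \'etale locally, a strict map to some $S_P$. It is a universal homeomorphism, since $A_P\to A_{P'}\to A_P$ factors Frobenius modulo $p$ and the second map is split injective. This applies to $X$, and by Lemma \ref{lem:lift}(2) to every $C\in(X/A)_\Prism$. The twist $X^{\ex}$ lives over $A/\phi(I)A$ and has the charts $Q'$.

The Frobenius lift of $C$ acts by $p$ on $\cl M_C$, so it factors as
\[
C\longrightarrow C^{\ex}\xrightarrow{\ F\ }C .
\]
The first map is $\phi_A$-semilinear and the second is $A$-linear. They induce the maps $c$ and $F$ of Definition \ref{def:twist}. Their composite in the other order is by definition the Frobenius of $C^{\ex}$.

\begin{construction}[Gradings]\label{con:grading}
Let $\spf B\to S_P$ be strict and \'etale. The relative Frobenius $B\ho_{A_P,\phi^n}A_P\to B$ is an isomorphism. The ring $A_P$ is graded by the finite group $G_P/p^n$, and $\phi^n$ lands in the part $A_{P^{[n]}}$ of degree zero. So $B$ is graded by $G_P/p^n$, with part of degree zero
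\[
B^{[n]}=B\ho_{A_P,\phi^n}A_{P^{[n]}} .
\]
This is the ring of the $n$-th iterated twist of $\spf B$. In particular $B^{[1]}=B^{\ex}$, and $F$ is its inclusion in $B$. The map $\phi$ sends degree $\gamma\in G_P/p^n$ to degree $p\gamma\in G_P/p^{n+1}$.
\end{construction}

\subsection{A first example}

\begin{example}\label{ex:toy}
Let $\ell\ne p$ be a prime, let $(A,I,M)=(\fS,(E),\N)$, and take $Q=\frac1\ell\N$. Then $X=\spf\mO_K[t]/(t^\ell-\pi)$ is log \'etale and $Q'=Q$. The lift of $X$ is a final object of the site, so
\[
\Prism(X)=\Prism^{\ex}(X)=\fS[t]/(t^\ell-u),\qquad\phi_A^*\Prism(X)=\fS[t]/(t^\ell-u^p),
\]
and $c(t)=t^p$. This map is not an isomorphism after inverting $E$. Modulo $E$ its source is a singular ring, while the log de Rham cohomology of $X$ is a discrete valuation ring. So no isomorphism of algebras as in \cite[Theorem 2(4)]{KY} exists. Replacing $(E)$ by $(p)$ gives the same conclusion for the crystalline comparison.
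\end{example}

\section{Framings and \v Cech--Alexander complexes}

In this section we express $\Prism(U)$ and $\Prism^{\ex}(U)$ through non-log prismatic envelopes, and explain how constructions made with these envelopes globalize. From now on $X$ is log smooth and $I$-regular. We fix an \emph{atlas}: an \'etale cover by affines $U_\lambda$, with charts $Q_\lambda$, extensions of $\delta_{\log}$ to $Q_\lambda$, and lifts $Y_\lambda=\spf B_\lambda$ that are bounded prisms. Two atlases are contained in a third, so the results will not depend on this choice. When $X$ is integral we use integral charts.

\subsection{Framings}

\begin{definition}
A \emph{framing} of an affine $U\in X_{\ett}$ consists of a Kato monoid $P$ with an extension of $\delta_{\log}$, an affine $Y$ that is strict and \'etale over $S_P$, and an $S$-map $U\to Y$. We require that for some $\lambda$ and $s$ there exist a strict \'etale $S$-map $Y\to\mathbb A^s_{Y_\lambda}$ such that $U\to Y_\lambda$ comes from an $X$-map $U\to U_\lambda$.

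A morphism $(P,Y)\to(P_1,Y_1)$ is a homomorphism $P_1\to P$ under $M$ that respects $\delta_{\log}$, together with a compatible map $Y\to Y_1$ under $U$.
\end{definition}

For a framing, $\mO(Y)$ is a bounded prism and $U\to Y$ is strict. Let $\mF_U$ be the category of framings of $U$. Let $\mF$ be the category of all framed affines, and $\varpi\colon\mF\to X_{\ett}$ the forgetful functor.

\begin{lemma}[Gluing]\label{lem:glue}
Restriction along $\varpi$ is fully faithful on hypercomplete sheaves on $X_{\ett}$, with values in any presentable $\infty$-category.
\end{lemma}

\begin{proof}
The nerves $|\mF_U|$ form a presheaf of spaces $|\mF|$, and $(\varpi_*\varpi^*\mG)(U)=\mG(U\times|\mF|)$. So it suffices to show that the category of germs of framings at a geometric point $x$ is weakly contractible.

Lift $x$ to some $U_\lambda$. Put $Q=Q_\lambda$, and let $Q_0\subset Q$ be the face of elements invertible at $x$. Given a germ $(P,Y)$, let $H=Q^{\gp}\oplus_{M^{\gp}}P^{\gp}$, and let $H_0$ be the kernel of $H\to\cl M^{\gp}_{X,x}$. Since $Q$ is a chart, we have $H=Q^{\gp}+H_0$ and $H_0\cap Q^{\gp}=Q_0^{\gp}$, and the preimage of $\cl M_{X,x}$ is $Q+H_0$. This preimage contains $P$. It is the filtered union of the Kato monoids
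\[
\sq P=Q+\Z f+H_1,
\]
where $H_1\subset H_0$ is a finitely generated subgroup with $H=Q^{\gp}+H_1$, and $f\in Q_0$ satisfies $H_1\cap Q^{\gp}\subset Q+\Z f$. We have
\[
\Z[\sq P]=\Z[Q+\Z f]\otimes_{\Z[H_1\cap Q^{\gp}]}\Z[H_1],\qquad H_1/(H_1\cap Q^{\gp})=G_P .
\]
As $G_P$ has no $p$-torsion, $S_{\sq P}$ is strict and \'etale over an affine space over $S_Q$. Once $\sq P$ contains $P$, the pullback of $Y_\lambda\times_SY$ to $S_{\sq P}$ is therefore a germ of a framing. It maps to both $(P,Y)$ and $(Q,Y_\lambda)$.

Now take a diagram of germs indexed by a finite poset. We can choose the monoids $\sq P$ one after another, each containing the images of those that should map to it. This joins the diagram to the constant diagram $(Q,Y_\lambda)$ by two natural transformations. Up to homotopy, every map from a sphere to the nerve comes from such a diagram.
\end{proof}

The sheaves of complexes to which we apply the lemma are bounded below, hence hypercomplete. To construct a map between them it is thus enough to construct it on framed affines, naturally in the framing.

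\subsection{Prismatic envelopes}
We recall what we need from the non-log theory. See \cite[\S7.2, \S15]{BS} and \cite[\S4.1, Corollary 4.3.14, \S\S5.1--5.2]{APC}.

\begin{theorem}[Bhatt--Scholze, Bhatt--Lurie]\label{thm:nonlog}
Let $(B,I)$ be a bounded prism. Let $R$ be a $p$-complete $\cl B$-algebra with bounded $p^\infty$-torsion such that $N=\widehat{\mathbb L}_{R/\cl B}[-1]$ is a finite projective $R$-module. Put $D=\Prism_{R/B}$ and $\sq D=D\ho^L_{B,\phi}B$. The following hold functorially in $(B,R)$.
\begin{enumerate}
\item $D$ is a bounded prism, initial among prisms $C$ over $B$ with a $\cl B$-algebra map $R\to\cl C$. It commutes with derived base change in $B$. The ring $\cl D$ has a $p$-completely exhaustive increasing filtration with $\gr_i\cl D\{i\}=\Gamma^i(N)$.
\item $\sq D$ has a multiplicative Nygaard filtration. The relative Frobenius is a filtered map $\Fil_N^\bullet\sq D\to I^\bullet D$, and it induces $\gr^i_N\sq D\cong\Fil_i\cl D\{i\}$.
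\item There is a fiber sequence $I\otimes_B\Fil_N^{\bullet-1}\sq D\to\Fil_N^\bullet\sq D\to\Fil_H^\bullet\dR_{R/\cl B}$, whose second map is multiplicative. Here $\dR$ is $p$-completed derived de Rham cohomology, and $\gr_H^i=\Gamma^i(N)$.
\end{enumerate}
\end{theorem}

\begin{construction}\label{con:cech}
Let $(P,Y)$ be a framing of $U=\spf R$, and put $G=G_P$. Let $P_n$ be the preimage of $P$ under the sum map on the pushout of $n+1$ copies of $P^{\gp}$ over $M^{\gp}$. It is a Kato monoid with $G_{P_n}=G^{n+1}$, and each of the $n+1$ inclusions of $P$ gives an isomorphism $P_n\cong P\oplus G^n$.

Let $Y_n=\spf B^n$ be the pullback of $Y^{n+1}\to S_P^{n+1}$ to $S_{P_n}$. With the diagonal map $U\to Y_n$, the pairs $(P_n,Y_n)$ form a simplicial framing of $U$. Put
\[
D^n=\Prism_{R/B^n},\qquad\sq D^n=D^n\ho^L_{B^n,\phi}B^n .
\]
To see that Theorem \ref{thm:nonlog} applies, choose an \'etale map $Y_n\to\mathbb A^s_{Y_\lambda}$ as in the definition of a framing, and let $\sq R$ be the \'etale $B_\lambda$-algebra lifting $R$. After translating the coordinates $t_j$, a Zariski localization $\sq B^n$ of $\sq R\ho_{B_\lambda}B^n$ satisfies
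\begin{equation}\label{eq:coord}
\sq B^n\text{ is \'etale over }B^n\text{ and over }\sq R\langle t_1,\dots,t_s\rangle,\qquad\sq B^n/(I,t_1,\dots,t_s)=R .
\end{equation}
Replacing $B^n$ by $\sq B^n$ changes neither $D^n$ nor $\sq D^n$.
\end{construction}

With the log structure pulled back from $Y_n$, each $D^n$ is an object of $(U/A)_\Prism$.

\begin{proposition}\label{prop:cech}
Let $\mG$ be a presheaf of complexes on $(U/A)_\Prism$ that satisfies descent for faithfully flat maps. Then $R\lim_C\mG(C)=\Tot\mG(D^\bullet)$. In particular
\[
\Prism(U)=\Tot D^\bullet,\qquad\Prism^{\ex}(U)=\Tot\,(D^\bullet)^{\ex}.
\]
\end{proposition}

\begin{proof}
Let $C\in(U/A)_\Prism$. By Theorem \ref{thm:nonlog}(1) and \'etaleness, a morphism $D^n\to C$ is the same as a lift of $P_n\to M_{\cl C}$ to $M_C$, under $M$ and compatible with $\delta_{\log}$. By exactness of $M_C\to M_{\cl C}$, this is an $(n+1)$-tuple of such lifts of $P$. So $D^\bullet$ is the \v Cech nerve of $D^0$.

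Next we show that the product of $C$ and $D^0$ exists and is faithfully flat over $C$. Lemma \ref{lem:lift}(2) gives a lift $\beta$ of $P$, which may not respect $\delta_{\log}$. Over any $C\to C_1$, the other lifts differ from $\beta$ by a homomorphism $G\to1+IC_1$. The completed group algebra $C\langle G\rangle$ is smooth over $C$. It has a $\delta$-structure whose section to $W_2$ is given on $\gamma\in G$ by
\[
x^\gamma\longmapsto(x^\gamma,0)\,(1,\delta_{\log}y)\,(1,\delta_{\log}\beta(y))^{-1},
\]
where $y\in P^{\gp}$ is any lift of $\gamma$. The lifts that respect $\delta_{\log}$ correspond to the $\delta$-maps $C\langle G\rangle\to C_1$ sending every $x^\gamma$ to $1$ modulo $I$. So the product is $\Prism_{\cl C/C\langle G\rangle}$, which is faithfully flat over $C$ by Theorem \ref{thm:nonlog}(1). Hence
\[
\Tot\mG(D^\bullet)=\Tot R\lim_C\mG(C\times D^\bullet)=R\lim_C\mG(C).
\]

The presheaf $C\mapsto C$ satisfies flat descent. So does $C\mapsto C^{\ex}$: maps in the site are strict, so $C_1^{\ex}/(p,I)^m=C_1\otimes_CC^{\ex}/(p,I)^m$, and we may pass to the limit over $m$. In both cases the limit over $C$ is therefore the cohomology of the site.
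\end{proof}

\section{The Nygaard filtration on the exact twist}

In this section we prove all parts of Theorem \ref{main} except (5). We keep the notation of Construction \ref{con:cech}.

\subsection{Two acyclicity lemmas}
The first lemma is a filtered Poincar\'e lemma. We prove it with the double complex of Bhatt--de Jong \cite{BdJ}.

\begin{lemma}\label{lem:poincare}
The ring $\sq D^n$ is discrete and classically complete. There is a natural isomorphism of filtered $E_\infty$-algebras $\Tot\Fil_H^i\dR_{R/\cl B^\bullet}\cong\Omega^{\ge i}(U)$.
\end{lemma}

\begin{proof}
Put $\mathbb D^n=\dR_{R/\cl B^n}$. By \eqref{eq:coord}, it is the base change of $\dR_{\Z_p/\Z_p[t_1,\dots,t_s]}$ to $R$. By \cite[Corollary 3.40]{BhdR}, the natural map identifies it with the $p$-completed PD envelope of $U\to Y_n\times_S\cl S$. This is a completed PD polynomial ring over $R$ in the $t_j$, and $\Fil_H$ is the PD filtration. As $\sq D^n/I=\mathbb D^n$ is discrete with bounded $p^\infty$-torsion, the first claim follows.

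The log differentials of $Y_n$ over $S$ are $\mO\otimes G^{n+1}$. Consider the cosimplicial log de Rham complex with terms
\[
\Fil_H^{i-j}\mathbb D^n\otimes_{\Z_p}\textstyle\bigwedge^j(G\otimes\Z_p)^{n+1}.
\]
For fixed $n$, \eqref{eq:coord} shows that it is the filtered tensor product of $\Omega^\bullet(U)$ with the de Rham complex of a PD polynomial ring over $\Z_p$. So its augmentation to $\Omega^{\ge i}(U)$ is a quasi-isomorphism. For fixed $j>0$ it is acyclic, because the cosimplicial group $G^{\bullet+1}$ is homotopy equivalent to zero, and this persists under exterior powers and termwise tensor products. The column $j=0$ is $\Fil^i_H\mathbb D^\bullet$. Both comparison maps are multiplicative.
\end{proof}

The second lemma is a variant of \cite[Lemma 5.4]{BS} and \cite[Appendix B]{Kos}.

\begin{lemma}\label{lem:graded}
Let $V$ be an abelian group. Let $L^\bullet$ be a cosimplicial abelian group with decompositions $L^n=\bigoplus_{v\in V^{n+1}}L^n_v$, such that a map $\theta\colon[n]\to[n']$ sends degree $v$ to degree $(\sum_{\theta(i)=j}v_i)_j$. Then $L_0^\bullet\to L^\bullet$ is a quasi-isomorphism.
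\end{lemma}

\begin{proof}
The cofaces $\partial^i$ insert a zero in $v$, so the sum of the $L^n_v$ with $v\ne0$ is a subcomplex complementary to $L_0^\bullet$. For $z\in L^n_v$ with $v\ne0$, let $a$ be the least index with $v_a\ne0$. Put $hz=(-1)^{a-1}\sigma^{a-1}z$ if $a\ge1$ and $hz=0$ if $a=0$, where the $\sigma^j$ are the codegeneracies. The index attached to $\partial^iz$ is $a+1$ for $i\le a$, and $a$ for $i>a$. Write $\partial=\sum(-1)^i\partial^i$. For $a\geq1$ the cosimplicial identities give
\begin{align*}
h\partial z&=\sum_{i\le a}(-1)^{i+a}\sigma^a\partial^iz+\sum_{i>a}(-1)^{i+a-1}\sigma^{a-1}\partial^iz\\
&=z+\sum_{i=0}^n(-1)^{i+a}\partial^i\sigma^{a-1}z=z-\partial hz .
\end{align*}
For $a=0$ we have $h\partial z=\sigma^0\partial^0z=z$. So the complement is contractible.
\end{proof}

\begin{corollary}\label{cor:twisted}
There is a natural isomorphism $\Prism^{\ex}(U)\cong\Tot\sq D^\bullet$ of $E_\infty$-$A$-algebras. Under it $F$ is the relative Frobenius, and the Frobenius of $\Prism^{\ex}(U)$ is $\phi\otimes\phi$.
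\end{corollary}

\begin{proof}
By Construction \ref{con:grading}, $B^n$ is graded by $(G/p)^{n+1}$, and $\phi$ lands in the part $(B^n)^{\ex}$ of degree zero. So $\sq D^\bullet$ is graded as in Lemma \ref{lem:graded}, with $\sq D^n_0=D^n\ho^L_{B^n,\phi}(B^n)^{\ex}$. This summand is discrete and classically complete by Lemma \ref{lem:poincare}, so it is the classical completed tensor product. Since $\spf D^n\to Y_n$ is strict, it equals $(D^n)^{\ex}$. Now apply Proposition \ref{prop:cech}. On $(D^n)^{\ex}$ the map $F$ is $a\otimes b\mapsto\phi(a)b$, which gives the last assertions.
\end{proof}

\subsection{Hodge--Tate comparison, de Rham comparison and d\'ecalage}
Define
\[
\mathcal N^i=\Tot\Fil_N^i\sq D^\bullet ,
\]
so that $\mathcal N^i=\Prism^{\ex}(U)$ for $i\le0$. By Theorem \ref{thm:nonlog} and Lemma \ref{lem:poincare}, we have maps of filtered $E_\infty$-algebras
\begin{equation}\label{eq:span}
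I^\bullet\Prism(U)\xleftarrow{\ F\ }\mathcal N^\bullet\longrightarrow\Omega^{\ge\bullet}(U),
\end{equation}
and fiber sequences
\begin{equation}\label{eq:fiber}
I\otimes_A\mathcal N^{i-1}\longrightarrow\mathcal N^i\longrightarrow\Omega^{\ge i}(U).
\end{equation}

\begin{proposition}\label{prop:nygaard}
The filtration $\mathcal N^\bullet$ is complete, and $F$ induces $\gr^i\mathcal N\cong\tau^{\le i}\cl\Prism(U)\{i\}$.
\end{proposition}

\begin{proof}
Let $r$ be the rank of $\Omega^1(U)$. By \eqref{eq:fiber}, $\mathcal N^{r+j}=I^j\otimes\mathcal N^r$ for $j\ge0$. As $\mathcal N^r$ is derived $I$-complete, the filtration is complete.

Both $\gr_j\cl D^\bullet\{j\}$ and $\gr^j_H\mathbb D^\bullet$ are $\Gamma^j$ of the cosimplicial conormal module. By Lemma \ref{lem:poincare}, $\Tot\gr_j\cl D^\bullet\{j\}=\Omega^j(U)[-j]$. Modulo $p$, totalization commutes with the colimit over the filtration of $\cl D^\bullet$, since the terms are uniformly bounded below. Hence $\Tot\Fil_i\cl D^\bullet=\tau^{\le i}\cl\Prism(U)$, and we conclude by Theorem \ref{thm:nonlog}(2).
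\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts \textup{(1)}, \textup{(4)} and \textup{(6)}]
Part (4) for a framed $U$ is \eqref{eq:fiber} with $i=0$. It globalizes by Lemma \ref{lem:glue}.

For the other two parts we use the Beilinson $t$-structure, as in \cite[Theorem 15.3]{BS}. We recall the following from \cite[Theorem 5.4, Proposition 5.8]{BMS2}. The connective cover of a filtered complex has graded pieces $\tau^{\le i}\gr^i$, and is complete if the given filtration is. The image in the heart is the cochain complex with terms $H^i(\gr^i)$ and with the connecting maps as differentials. The connective cover of the $I$-adic filtration of a complex $L$ has underlying complex $L\eta_IL$.

Both maps in \eqref{eq:span} are isomorphisms on $H^i(\gr^i)$. For $F$ this is Proposition \ref{prop:nygaard}. For the other map it follows from \eqref{eq:fiber}, since $\gr^{i-1}\mathcal N$ lies in degrees $\le i-1$. Passing to the heart gives an isomorphism of differential graded algebras $H^\bullet(\cl\Prism(U))\{\bullet\}\cong\Omega^\bullet(U)$. It is natural in the framing, and in degree $0$ it is inverse to the structure map. This proves (1).

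By Proposition \ref{prop:nygaard}, $\mathcal N^\bullet$ is connective, and its map to the connective cover of $I^\bullet\Prism(U)$ is an isomorphism on graded pieces. Both are complete, so $\Prism^{\ex}(U)\cong L\eta_I\Prism(U)$, naturally in the framing.

On affines, the presheaf $U\mapsto L\eta_I\Prism(U)$ is a sheaf. Indeed it is derived complete, and its reduction modulo $I$ is $\Omega^\bullet$ by (1) and \cite[Proposition 6.12]{BMS1}. Lemma \ref{lem:glue} now gives the isomorphism for all affines. Finally, \cite[Lemma 6.9]{BMS1} gives natural maps $I^i\otimes\tau^{\le i}\Prism(U)\to\tau^{\le i}L\eta_I\Prism(U)$ that are inverse to $F$ up to $I^i$. Taking the limit over affine $U$ gives $V_i$. Taking $i$ at least the rank of $\Omega^1$ gives the first assertion of (6).
\end{proof}

\begin{corollary}[Base change]\label{cor:basechange}
For any $A$-algebra $A_1$, the presheaves $\Prism(-)\ho^L_AA_1$ and $\Prism^{\ex}(-)\ho^L_AA_1$ are sheaves on the qcqs objects of $X_{\ett}$.

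Suppose that $(A,I,M)\to(A_1,IA_1,M_1)$ is a map of bounded pre-log prisms with $M_1$ integral, and let $X_1$ be the base change of $X$. Assume that the atlas of $X$ pulls back to an atlas of $X_1$, and that $\mO(U)\ho^L_{\cl A}\cl A_1=\mO(U_1)$ for affine $U$. Both conditions hold if $X$ is integral. Then for qcqs $U$,
\[
\Prism(U)\ho^L_AA_1\cong R\Gamma_\Prism(U_1/A_1),\qquad\Prism^{\ex}(U)\ho^L_AA_1\cong R\Gamma^{\ex}_\Prism(U_1/A_1),
\]
compatibly with $c$ and $F$.
\end{corollary}

\begin{proof}
Modulo $I$, both $\Prism$ and $\Prism^{\ex}$ have finite filtrations whose graded pieces are shifts and twists of the $\Omega^i$. The first claim thus follows from derived Nakayama and the projection formula for quasi-coherent complexes. A framing of $U$ pulls back to a framing of $U_1$. This gives maps on $D^\bullet$ and $\sq D^\bullet$ that respect all filtrations, and hence the base change maps, by Lemma \ref{lem:glue}. On graded pieces modulo $I$ they are the isomorphisms $\Omega^i(U)\ho^L_{\cl A}\cl A_1\to\Omega^i(U_1)$.
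\end{proof}

\subsection{Crystalline comparison and the cohomology of $X^{\ex}$}

\begin{proof}[Proof of Theorem \ref{main}\textup{(3)}]
Let $I=(p)$. In the coordinates \eqref{eq:coord} we have $D^n=\sq B^n\{t_j/p\}^\wedge$ by \cite[Example 7.9]{BS}, so $\sq D^n=\sq B^n\{\phi(t_j)/p\}^\wedge$. By \cite[Corollary 2.39]{BS}, this is the $p$-completed PD envelope of $\sq B^n\to R$. All these rings are $p$-torsion free, so the identification is unique as a map of $\sq B^n$-algebras. It is therefore independent of the coordinates, natural in the framing, and compatible with Frobenius.

The map $U\to Y_n$ is an exactification of the diagonal $U\to Y^{n+1}$, and $Y$ is log smooth over $S$. So $\sq D^\bullet/p^m$ consists of the log PD envelopes of $U$ in the powers of $Y/p^m$. This is the \v Cech--Alexander complex that computes the log crystalline cohomology of $U$ over $(A/p^m,M)$ together with its Frobenius; see \cite[\S\S5--6]{Kato}, and \cite[\S1]{Bei} for log structures that are not fine. Pass to the limit over $m$, and apply Corollary \ref{cor:twisted} and Lemma \ref{lem:glue}.
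\end{proof}

\begin{proposition}\label{prop:geometric}
Suppose that $(A,\phi(I)A)$ is a bounded prism, and that $X$ is integral or $I=(p)$. Then there is a canonical $\phi$-equivariant isomorphism
\[
R\Gamma^{\ex}_\Prism(X/A)\cong R\Gamma_\Prism\big(X^{\ex}/(A,\phi(I)A,M)\big).
\]
\end{proposition}

\begin{proof}
The $Y_\lambda^{\ex}$ form an atlas of $X^{\ex}$. In the first case this is because $M\to Q'_\lambda$ is integral, and in the second because $B_\lambda^{\ex}$ is a summand of $B_\lambda$. A framing $(P,Y)$ of $U$ gives a framing $(P',Y^{\ex})$ of $U^{\ex}$. Since $(P')_n=(P_n)'$, we have $(Y^{\ex})_n=(Y_n)^{\ex}$.

The map $\phi\colon(B^n,I)\to((B^n)^{\ex},\phi(I))$ is a map of bounded prisms. As $Y_n$ is strict and smooth over $Y_\lambda$,
\[
R\ho^L_{B^n}(B^n)^{\ex}=R\ho^L_{B_\lambda}B_\lambda^{\ex}=\mO(U^{\ex}).
\]
By base change in Theorem \ref{thm:nonlog}(1), $(D^\bullet)^{\ex}$ is the cosimplicial $\delta$-ring attached to $(P',Y^{\ex})$. We conclude by Proposition \ref{prop:cech} and Lemma \ref{lem:glue}.
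\end{proof}

\section{The \'etale comparison}

In this section we prove Theorem \ref{main}(5). Put $\Lambda=\Z/p^n$. For an affine $p$-adic formal scheme $T$, let $\mE(T)=R\Gamma_{\ett}(\spec\mO(T)[1/p],\Lambda)$. We use two results of \cite[Theorem 6.11, Corollary 6.17]{BM}. The cohomology of $\spec R[1/p]$ does not change when a $p$-henselian ring $R$ is $p$-completed, and $\mE$ satisfies descent for the $\mathrm{arc}_p$-topology.

\subsection{Kummer \'etale cohomology of generic fibers}
We need a definition that makes sense without an fs model. The one below amounts to taking the generic fiber of the infinite root stack of \cite{TV}.

\begin{definition}\label{def:ket}
Let $\Sigma$ be either $\{p\}$ or the set of all primes. Let $Z$ be a log $p$-adic formal scheme that has charts \'etale locally. Let $\mT_\Sigma(Z)$ be the category of affine log $p$-adic formal schemes over $Z$ that have a uniquely $\Sigma$-divisible global chart. Put
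\[
R\Gamma_\Sigma(Z_\eta,\Lambda)=R\lim_{T\in\mT_\Sigma(Z)}\mE(T).
\]
We write $R\Gamma_{\pket}$ in the first case and $R\Gamma_{\ket}$ in the second.
\end{definition}

This satisfies \'etale descent in $Z$. The limit may be taken over perfectoid $T$ only. Indeed, among the perfectoid objects over a given $T$ the strict ones are cofinal, by pulling back the log structure. The limit over these is $\mE(T)$, since perfectoid rings form a basis for the arc topology \cite[\S8.2]{BS}.

Suppose that $Z=\spf R$ has a chart $N$. Replacing $N$ by its preimage in the free abelian group on $N$, we may assume that $N^{\gp}$ is torsion free. Let $N_\Sigma=N[\Sigma^{-1}]$ and
\[
R^j=R\otimes_{\Z[N]}\Z\big[N_\Sigma\oplus(N_\Sigma^{\gp}/N^{\gp})^j\big].
\]
For a geometric point $y$ of $\spec R[1/p]$, let $N_y\subset N$ be the face of elements not vanishing at $y$, and put $L_y=N^{\gp}/N_y^{\gp}$.

\begin{lemma}\label{lem:ket}
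In this situation the following hold.
\begin{enumerate}
\item $R\Gamma_\Sigma(Z_\eta,\Lambda)=\Tot R\Gamma_{\ett}(\spec R^\bullet[1/p],\Lambda)$.
\item If no $L_y$ has torsion prime to $p$, then $R\Gamma_{\pket}(Z_\eta,\Lambda)=R\Gamma_{\ket}(Z_\eta,\Lambda)$.
\item A map of pre-log structures on $R$ that induces isomorphisms on all $L_y$ induces an isomorphism on $R\Gamma_\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z^j=(\spf\widehat{R^j},N_\Sigma)^a$. For $T\in\mT_\Sigma(Z)$, the sheaf $\cl M_T$ is uniquely $\Sigma$-divisible. So a map $T\to Z^0$ is the same as an extension of $N^{\gp}\to M_T^{\gp}$ to $N_\Sigma^{\gp}$, and the extension exists uniquely modulo $\mO_T^\times$. Such maps are thus the splittings of an extension of $N_\Sigma^{\gp}/N^{\gp}$ by $\mO_T^\times$. They are represented by a torsor over $T$ under the diagonalizable group dual to $N_\Sigma^{\gp}/N^{\gp}$. Hence $Z^\bullet$ is the \v Cech nerve of $Z^0$, and $T\times Z^0\to T$ is faithfully flat. As in Proposition \ref{prop:cech}, we get $R\Gamma_\Sigma=\Tot\mE(Z^\bullet)$. The rings $R^j$ are integral over $R$, hence $p$-henselian. This proves (1).

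The right side of (1) is the cohomology of the complex of direct images of $\Lambda$ on $\spec R[1/p]$. We compute its stalk at $y=\spec\kappa$. The fiber of $\spec R^0$ over $y$ is a torsor under $\Gamma_y=\Hom(N_y^{\gp}\otimes\Z[\Sigma^{-1}]/\Z,\kappa^\times)$. The group $\Gamma=\Hom(N^{\gp}\otimes\Z[\Sigma^{-1}]/\Z,\kappa^\times)$ acts on it by restriction, and the stalk is the continuous cohomology of the action groupoid. The kernel of $\Gamma\to\Gamma_y$ is dual to $L_y\otimes\Z[\Sigma^{-1}]/\Z$, and the cokernel is dual to the $\Sigma$-torsion of $L_y$. These are the stabilizers and the set of orbits, which gives (3).

When $\Sigma$ is the set of all primes, the groupoid is the product of the one for $\{p\}$ and a prime-to-$p$ factor. Under the hypothesis of (2) this factor has a single orbit, with stabilizer of order prime to $p$. It is then acyclic for $\Lambda$.
\end{proof}

\begin{remark}
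For bounded fs $Z$, our $R\Gamma_{\ket}$ is the quasi-pro-Kummer-\'etale cohomology of the log diamond $Z_\eta$ used in \cite{KY}. Indeed, by \cite[\S7.3]{KY} the latter theory takes the value $\mE(T)$ on the objects $T$ of Definition \ref{def:ket}, which gives a pullback map to $R\Gamma_{\ket}(Z_\eta,\Lambda)$. For a sharp fs chart, $Z^0_\eta\to Z_\eta$ is a cover with saturated \v Cech nerve $Z^\bullet_\eta$, again by \emph{loc.\ cit.} So the map is an isomorphism by Lemma \ref{lem:ket}(1). That formula commutes with filtered colimits in $N$, so we also recover the definition in \cite[\S7.4]{KY}.
\end{remark}

\subsection{Proof of the comparison}
We use the equivalence of \cite[\S2.4]{KY}: reduction modulo $I$ identifies perfect log prisms with affine perfectoid log formal schemes having a uniquely $p$-divisible chart. Write $T\mapsto\sq T$ for the inverse. The perfection $C_{\perf}$ of a log prism is the completed colimit along Frobenius, of both the ring and the log structure.

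\begin{proof}[Proof of Theorem \ref{main}\textup{(5)}]
Put $\Phi(L)=(L[1/I]/p^n)^{\phi=1}$. For $U\in X_{\ett}$, let $\rho$ be the functor $C\mapsto\spf\cl C_{\perf}$ from $(U/A)_\Prism$ to the perfectoid objects of $\mT_{\{p\}}(U_\infty)$. The non-log \'etale comparison \cite[Theorem 9.1]{BS} gives $\Phi(C_{\perf})\cong\mE(\rho C)$. We obtain natural maps of $E_\infty$-algebras
\[
\Phi(\Prism(U))\longrightarrow R\lim_C\Phi(C)\longrightarrow R\lim_C\mE(\rho C)\longleftarrow R\Gamma_{\pket}(U_{\infty,\eta},\Lambda).
\]
Inverting $I$ commutes with totalizations of uniformly bounded below complexes. So all four terms are sheaves on qcqs $U$, and we may assume that $U$ is framed and $I$ is principal. For the same reason $\Phi$ satisfies flat descent, and the first map is an isomorphism by Proposition \ref{prop:cech}. The second is an isomorphism because $\Phi$ is invariant under completed perfection \cite[Lemma 9.2]{BS}.

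For the third map it suffices to show that $\rho$ has a left adjoint, with both categories taken in the geometric direction. Let $T\in\mT_{\{p\}}(U_\infty)$ be perfectoid, with projection $t\colon T\to U$. By the equivalence, $\sq T$ lies over $S_{\perf}$. Give its underlying formal scheme the log structure
\[
M_{\sq T}\times_{M_T}t^*M_U,
\]
with $\delta_{\log}$ induced from the first factor. Its reduction modulo $I$ is $t^*M_U$, and it has a global chart by the proof of Lemma \ref{lem:lift}(2). This defines an object $s(T)$ of $(U/A)_\Prism$.

A map $s(T)\to\spf C$ in the site is the same as a map of log prisms $\sq T\to\spf C$ over $S$ whose reduction lies over $U$. Such a map factors uniquely through $\spf C_{\perf}$. By the equivalence, it is the same as a map $T\to\rho C$ over $U_\infty$. So $s$ is left adjoint to $\rho$.

Finally suppose that $X$ is saturated. The perfection of the base does not change the groups $L_y[1/p]$. Every point $y$ specializes to a point $x$ of the mod $p$ fiber, so $L_y[1/p]$ is obtained by inverting $p$ in the group of a quotient of $\cl M_{X,x}$ by a face. This quotient is sharp and saturated, so its group is torsion free. Thus Lemma \ref{lem:ket}(2) applies.
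\end{proof}

\begin{example}\label{ex:etale}
Saturation cannot be omitted from the last assertion. Let $A=W(\mO_\bC^\flat)$ and $M=\Q_{\ge0}$, with $\alpha(m)=0$ for $m>0$. For a prime $\ell\ne p$ take $Q=M\oplus_\N\frac1\ell\N$ and $X=\spf\mO_\bC[t]/(t^\ell)$. This is a base change of an integral, log smooth, fs log formal scheme over $(\mO_\bC,\N)$. We have $\Prism(X)=A[t]/(t^\ell)$, so $\Phi(\Prism(X))=\Lambda$. But $L_y\cong\Q\oplus\Z/\ell$, so $H^0_{\ket}(X_\eta,\Lambda)=\Lambda^\ell$.
\end{example}

\section{The ordinary Frobenius twist}\label{sec:ordinary}

In this section $X$ is integral, and we prove parts (2) and (3) of Theorem \ref{sharp}. By Corollary \ref{cor:basechange} the cone of $c$ is a sheaf on qcqs objects. We will see that it is bounded, so it remains a sheaf after inverting $I$. The questions are therefore local. We assume that $I=(d)$, and that $U=\spf R$ has an integral chart $Q$ with lift $\spf B$. We use the framing $(Q,\spf B)$.

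\subsection{The cone of $c$}
As $M\to Q$ is integral, $Q^{(1)}$ is the pushout of $Q$ along $p\colon M\to M$. So $B^{(1)}=\phi_A^*B$ is \'etale over $A_{Q^{(1)}}$. Both $\Z[Q^{(1)}]$ and $\Z[Q']$ are flat over $\Z[M]$. Hence
\[
\mK:=\mathrm{Cone}(B^{(1)}\to B^{\ex})=B^{(1)}\ho^L_{\Z[Q^{(1)}]}\Theta,\qquad\text{where }\Theta=\Z[Q']/\Z[Q^{(1)}].
\]
The module $\Theta$ has finitely many generators, say $g$. Its annihilator $\fa$ is generated by the monomials $x^y$ with $y+Q'\subset Q^{(1)}$. The $g$-th power of the annihilator lies in the Fitting ideal, which lies in the annihilator and commutes with base change. So for any $\Z[Q^{(1)}]$-algebra $B_1$,
\begin{equation}\label{eq:fitting}
b\in B_1\text{ kills }B_1\otimes\Theta\ \Longrightarrow\ b^g\in\fa B_1 .
\end{equation}

By Definition \ref{def:twist}, $U^{\ex}\to U^{(1)}$ is an isomorphism exactly when the relative Frobenius of the mod $p$ fiber is exact, that is, when this fiber is of Cartier type. We then say that $U$ is of Cartier type. If $x^y\in\fa$, then $Q^{(1)}$ and $Q'$ agree after inverting $y$. So $U$ is of Cartier type on the open complement of $V(\fa)$. By \eqref{eq:fitting}, this open set is also the locus where $\mO_{U^{(1)}}\to\mO_{U^{\ex}}$ is surjective, and this can be tested on geometric fibers.

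Let $\mC$ be the cone of $c\colon\phi_A^*\Prism(U)\to\Prism^{\ex}(U)$.

\begin{lemma}\label{lem:cone}
The complex $\mC$ is the totalization of a cosimplicial complex with terms $D^n\ho^L_B\mK$. Modulo $\phi(d)$, the map $c$ is
\[
\cl\Prism(U)\otimes^L_R\big(B^{(1)}/\phi(d)\to B^{\ex}/\phi(d)\big),
\]
with derived quotients. In particular $\mC/\phi(d)\cong\bigoplus_i\Omega^i(U)\otimes_R\mK/\phi(d)[-i]$, and $\mC$ is bounded.
\end{lemma}

\begin{proof}
We claim that for a bounded $p$-complete complex $V$ of $R$-modules,
\[
\cl\Prism(U)\otimes^L_RV\cong\Tot(\cl D^\bullet\ho^L_RV).
\]
We may reduce modulo $p$. Both sides then commute with the colimit over the filtration of $\cl D^\bullet$, whose terms are flat over $R$. The graded pieces are $\Gamma^i(N^\bullet)$, where $N^n=R\otimes\ker(G_Q^{n+1}\to G_Q)$. The normalized complex of $N^\bullet$ is concentrated in degree $1$. So that of $\Gamma^i(N^\bullet)$ is a complex of finite projective modules in degrees $\le i$, and the claim follows.

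Since $Y_n\to Y$ is strict and smooth, $(B^n)^{\ex}=B^n\ho^L_BB^{\ex}$. Hence $(D^n)^{\ex}=D^n\ho^L_BB^{\ex}$, and the diagonal identifies $R\ho^L_{B^\bullet}(B^\bullet)^{\ex}$ with the constant object $B^{\ex}/\phi(d)$. It follows that $(D^\bullet)^{\ex}/\phi(d)=\cl D^\bullet\ho^L_RB^{\ex}/\phi(d)$. The same holds for $\phi_A^*D^\bullet$ and $B^{(1)}$.

Apply the claim to these two complexes $V$. By derived Nakayama, $\phi_A^*\Prism(U)=\Tot\phi_A^*D^\bullet$, and the first two assertions follow. The cohomology of $\cl\Prism(U)$ is free over $R$, so this complex splits. Finally, $\mC$ is bounded because it is derived complete and $\mC/\phi(d)$ is bounded.
\end{proof}

We will test necessary conditions on fibers. A geometric point $A/(p,I)\to k$ lifts to a map of prisms $(A,I)\to(W(k),(p))$. In $W(k)$ each $\alpha(m)$ is a unit or zero, since $\phi(\alpha(m))$ and $\alpha(m)^p$ have the same valuation.

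The next proposition contains Theorem \ref{sharp}(2). It also shows that the last assertion of \cite[Theorem 2(6)]{KY} characterizes Cartier type.

\begin{proposition}\label{prop:cartier}
If $U$ is of Cartier type, then $c$ is an isomorphism. Conversely, if $\phi=Fc'$ for some isomorphism $c'\colon\phi_A^*\Prism(U)\to\Prism^{\ex}(U)=L\eta_I\Prism(U)$, then $U$ is of Cartier type.
\end{proposition}

\begin{proof}
In the first case $\mK=0$, so $\mC=0$. For the converse we may assume by base change that $A=W(k)$. By Lemma \ref{lem:cone}, the maps induced by $\phi$ and $F$ on $H^0(-/p)$ are $B^{(1)}/p\to B/p$ and the inclusion $B^{\ex}/p\subset B/p$. They have the same image, so $B^{(1)}/p\to B^{\ex}/p$ is surjective.
\end{proof}

\subsection{The isogeny criterion}
The cone of $F$ is killed by a power of $d$. So $\phi$ is an isomorphism after inverting $d$ if and only if $\mC[1/d]=0$. Condition (i) of Theorem \ref{sharp}(3) alone gives a weaker statement.

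\begin{lemma}\label{lem:iterate}
If $U^{[n]}$ is of Cartier type, then $\mC$ is killed by a power of $f=d\,\phi(d)\cdots\phi^n(d)$.
\end{lemma}

\begin{proof}
First suppose that $A/d$ is $p$-torsion free. Then $(p,d)$ is a regular sequence in either order, and so is $(p,\phi^j(d))$. Thus every $(A,\phi^j(d))$ is a bounded prism. Let $L_j$ be the log prismatic cohomology of $U^{[j]}$ over it. By Proposition \ref{prop:geometric} we have maps $c_j\colon\phi_A^*L_j\to L_{j+1}$ and $F_j\colon L_{j+1}\to L_j$, and the two descriptions of the Frobenius of $L_{j+1}$ give
\[
F_{j+1}\circ c_{j+1}=c_j\circ\phi_A^*F_j .
\]
By Theorem \ref{main}(6), a power of $f$ kills the cones of $F_{j+1}$ and $\phi_A^*F_j$ for $j<n$. By Proposition \ref{prop:cartier}, $c_n$ is an isomorphism. Descending induction gives the claim for $c_0=c$.

We reduce the general case to this one. Choose a surjection $H\to M^{\gp}$ from a free abelian group with basis $(e_j)$. As $\mathrm{Ext}^1(G_Q,-)$ is right exact, $Q^{\gp}$ is the pushout of an extension $H'$ of $G_Q$ by $H$. Let $M_1\subset H$ and $Q_1\subset H'$ be the preimages of $M$ and $Q$. They differ from $M$ and $Q$ only by units, so $Q_1$ is a Kato monoid that is integral over $M_1$.

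Let $O$ be the universal oriented prism \cite[Example 3.4]{BS}. Adjoin to $O$ free $\delta$-variables $w_j$ and $t_a$ for $a\in A$, complete, and let $A_1$ be the completed monoid algebra of $M_1$ over the result, with $\delta_{\log}(e_j)=w_j$. Then $A_1$ is completely flat over $O$, so $A_1/d$ is $p$-torsion free. Sending $t_a\mapsto a$ and $w_j\mapsto\delta_{\log}(e_j)$ gives a surjection of pre-log prisms $(A_1,M_1)\to(A,M)$.

The \'etale $A_Q/(p,d)$-algebra $R/p$ lifts to an \'etale algebra over $(A_1)_{Q_1}/(p,d)$ \cite[Tag 04D1]{SP}. This gives an integral log smooth $U_1$ whose base change is $U$, and $U\to U_1$ is a strict closed immersion. The open set where $U_1^{[n]}$ is of Cartier type contains $U$. After shrinking $U_1$ to an affine neighborhood of $U$, the first case applies to it. We conclude by Corollary \ref{cor:basechange}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(3)}]
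We first restate condition (ii). Suppose that $p^a$ kills $\Theta\otimes B^{(1)}/(\phi(d),p^m)$ for all $m$. Applying \eqref{eq:fitting} with $m>ag$, and using that $p$ lies in the radical of $B^{(1)}$, we get
\begin{equation}\label{eq:ii}
p^N\in(\fa,\phi(d))B^{(1)}\quad\text{for some }N .
\end{equation}
So (ii) implies \eqref{eq:ii}. The converse holds because $\fa$ kills the cokernel in (ii).

\smallskip
\noindent\emph{Sufficiency.} Assume \eqref{eq:ii}, and that $U^{[n]}$ is of Cartier type. The Frobenius of $B^{(1)}$ preserves the monomial ideal $\fa B^{(1)}$, so $p^N\in(\fa,\phi^j(d))B^{(1)}$ for all $j\ge1$. As $\fa$ kills $\mK$, the element $p^N$ kills $\mK/\phi^j(d)$. By Lemma \ref{lem:cone}, each cohomology group of $\mC/\phi^j(d)$ is killed by a power of $p$. It is then killed by a power of $d$, since $d^{p^j}\in(p,\phi^j(d))$. Hence every $\phi^j(d)$ acts invertibly on $\mC[1/d]$. Lemma \ref{lem:iterate} now gives $\mC[1/d]=0$.

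\smallskip
\noindent\emph{Necessity of} (ii). Assume $\mC[1/d]=0$. A derived $d$-complete module that is $d$-power torsion is killed by a power of $d$ \cite{BhTor}. As $\mC$ is bounded, it is killed by a power of $d$. By Lemma \ref{lem:cone}, so is $H^0(\mK/\phi(d))$. Since $p\in(d,\phi(d))$, this module is killed by some $p^a$. It surjects onto each $\Theta\otimes B^{(1)}/(\phi(d),p^m)$, so \eqref{eq:ii} holds.

\smallskip
\noindent\emph{Necessity of} (i). Being killed by a power of $d$ is stable under base change. Cartier type is an open condition that can be tested on fibers. So we may assume that $A=W(k)$ and $d=p$. The linearized Frobenius of $\Prism^{\ex}(U)$ is $c\circ\phi_A^*F$, so its cone is killed by some $p^N$. Fix $n>N$. By Theorem \ref{main}(3), and because the log de Rham complex of the lift $B$ computes log crystalline cohomology \cite[Theorem 6.4]{Kato}, \cite[\S1]{Bei},
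\[
H^0(\Prism^{\ex}(U)/p^n)=\ker\big(B/p^n\to\Omega^1_B/p^n\big).
\]
The Frobenius on this group is induced by that of $B$, and its cokernel is killed by $p^N$.

We use the gradings of Construction \ref{con:grading}. Modulo $p^n$, the differential vanishes on $A_{Q^{[n+1]}}$, hence on the \'etale extension $B^{[n+1]}$. So for $b\in B^{[n+1]}$ there is $b'\in B$ with $p^Nb\equiv\phi(b')$ modulo $p^n$. The map $p\colon G_Q/p^n\to G_Q/p^{n+1}$ is injective. Taking components of degree zero, we may therefore assume that $b'\in B^{[n]}$. Thus $p^N$ kills the cokernel of
\[
\phi_A^*B^{[n]}/p^n\longrightarrow B^{[n+1]}/p^n .
\]
This cokernel is an \'etale base change of $W_n(k)\otimes_{\Z[M]}\Theta^{[n]}$, where $\Theta^{[n]}$ is the module $\Theta$ for the chart $Q^{[n]}$. By Lemma \ref{lem:hollow} it is flat over $W_n(k)$. As $n>N$, it is zero. So $U^{[n]}$ is of Cartier type.
\end{proof}

\begin{remark}
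Neither condition implies the other. In Example \ref{ex:toy}, (ii) holds and (i) fails. For $(A,I,M)=(\fS,(E),0)$ and $Q=\N\setminus\{1\}$ we have $Q'=p\N$, so (i) holds with $n=1$; but the cokernel in (ii) is $\fS/\phi(E)$. When $I=(p)$, condition (ii) is automatic.
\end{remark}

\section{Application to models with multiple fibers}

In this last section we prove Theorem \ref{BK}. Here $M=\N e$ with $\alpha(e)=u$. Every Kato monoid is integral over $M$, and after localizing we may take the charts $Q$ to be fs. Such a $Q$ is cut out in $Q^{\gp}$ by the inequalities $v\ge0$, where $v\colon Q^{\gp}\to\Z$ runs over the surjective linear forms attached to its facets. The special fiber is \'etale over the divisor $x^e=0$ of the normal scheme $\spec k[Q]$. The multiplicities of this divisor are the nonzero numbers $v(e)$.

\begin{lemma}\label{lem:mult}
We have $(p-1)e+Q'\subset Q^{(1)}$. Moreover, $Q'=Q^{(1)}$ if and only if $v(e)\le1$ for all $v$.
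\end{lemma}

\begin{proof}
Since $G_Q$ has no $p$-torsion, an element of $Q'$ is uniquely of the form $py+ae$ with $y\in Q^{\gp}$ and $0\le a<p$. It lies in $Q^{(1)}$ if and only if $y\in Q$. By saturation, $y\in Q$ if $a=0$, and $y+e\in Q$ in general. This gives the first claim.

If $v(e)\le1$, then $pv(y)+av(e)\ge0$ forces $v(y)\ge0$. If some $v(e)\ge2$, choose $y$ with $v(y)=-1$ on which the other forms are nonnegative. Then $py+(p-1)e$ lies in $Q'\setminus Q^{(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BK}]
The complexes $L=R\Gamma_\Prism(X/\fS)$ and $L^{\ex}=R\Gamma^{\ex}_\Prism(X/\fS)$ are perfect, because their reductions modulo $E$ are perfect by Theorem \ref{main}(1) and (4).

By Lemma \ref{lem:mult}, the ideal $\fa$ of Section \ref{sec:ordinary} contains $u^{p-1}$. By Lemma \ref{lem:cone}, $c$ is an isomorphism after inverting $u$. So $\phi=Fc$ is an isomorphism after inverting $uE$.

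We apply Theorem \ref{main}(2) and (5) to $\fS\to W(\mO_\bC^\flat)$, $u\mapsto[\pi^\flat]$, keeping the monoid $\N$. The perfection replaces $\N$ by $\N[1/p]$. Since $\pi$ is invertible on the generic fiber, this does not change $R\Gamma_{\ket}$, by Lemma \ref{lem:ket}(3). Hence
\[
R\Gamma_{\ket}(X_\bC,\Z/p^n)\cong\big(L\otimes^L_\fS W_n(\bC^\flat)\big)^{\phi=1}.
\]
The element $uE$ is a unit of $W(\bC^\flat)$. A perfect complex over $W(\bC^\flat)$ with a semilinear automorphism is the base change of its fixed points \cite[Lemma 8.5]{BhSp}. This proves (1).

For (2), condition \eqref{eq:ii} holds because $p\in(u,\phi(E))$. The monoid $Q^{[n]}$ is fs, with the same facets as $Q$, and $v(\Z e+p^nQ^{\gp})=\gcd(v(e),p^n)\Z$. So the numbers $v(e)$ for $Q^{[n]}$ are $v(e)/\gcd(v(e),p^n)$. Apply Lemma \ref{lem:mult} to the localization of the chart at a point. It shows that condition (i) holds near this point if and only if the multiplicities of all components through it are powers of $p$. Now (2) follows from Theorem \ref{sharp}(3) and the flatness of $\phi_\fS$.

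For (3) we use the semicontinuity argument of \cite{BMS1}. Let $H=H^i(L^{\ex}/p^n)$. The complexes $L^{\ex}$ and $L$ agree after inverting $E$. The map $\fS_{(p)}\to W(\bC^\flat)$ is an extension of discrete valuation rings with uniformizer $p$. So (1) gives
\[
\length H_{(p)}=\length H^i_{\ket}(X_\bC,\Z/p^n).
\]
For $f\in\{u,E\}$, d\'evissage to the modules $\fS/p$ and $k$ gives
\[
\length(H/fH)-\length(H[f])=\length(H_{(p)})\cdot\length(\fS/(p,f)).
\]
The last factor is $1$ for $f=u$ and $e_K$ for $f=E$. Finally, $H/fH$ injects into $H^i(L^{\ex}/(p^n,f))$. By Theorem \ref{main}(2)--(4), this group is the log crystalline cohomology in the statement for $f=u$, and the log de Rham cohomology for $f=E$.
\end{proof}

\end{document}
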